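# Multistability of rest, wave-pinning and travelling-wave states in a mass-conserved reaction-diffusion system: From a sharp-interface limit to coexisting motility modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hughes, Modai, Edelstein-Keshet and Yochelis found numerically that a mass-conserved model for a Rho-GTPase and F-actin can support a stable wave-pinning state together with a stable multi-peak travelling wave. We prove that the same model has multistability of arbitrarily high order. For every $n_*$ there is an open set of parameters at which a uniform state, a wave-pinning state and travelling waves with $1,2,\dots,n_*$ pulses are all nonlinearly stable, on the same ring and with the same mass. The one-pulse wave is a localized excitable pulse, whose coexistence with wave-pinning had been considered unlikely. Arbitrarily many stable wave trains can also coexist with wave-pinning at any prescribed mass in the Maxwell interval. The proofs use a sharp-interface limit in which the F-actin feedback is weak and slow.

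## 1. Introduction

A crawling cell organizes its edge through Rho-GTPases and the filamentous actin (F-actin) that they regulate. A conserved pool of GTPase with positive feedback can polarize the cell, because a front of activation stalls as the pool is depleted [4]. The resulting mesa is called a wave-pinning (WP) state. Negative feedback from F-actin can instead set the active zones in motion [5].

Hughes et al. [1] introduced a polynomial model of this circuit and associated four of its solutions with cell behaviours. A uniform state corresponds to rest, a WP state to directed migration, a one-pulse travelling wave (TW) to turning, and a multi-pulse TW to ruffling. Their main finding, obtained by numerical continuation, is that WP states and multi-pulse TWs can be linearly stable at the same parameters. They found excitable pulses (EPs) and WP states to be stable in separate ranges, and judged their coexistence unlikely without excluding it. Later work connects the bistability to experiments [2] and to cell shapes [3], again by computation.

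Rigorous stability results for pinned layers concern two-component systems without F-actin [6, 7]. For the related nonreciprocal Cahn–Hilliard equations, drifting mesas and wave trains have been studied by formal asymptotics and simulation [8, 9, 10]. To our knowledge, the bistability in [1] has not been proved in any parameter regime. We ask:

- **(Q1)** Can the bistability be proved, and is there a limit to the number of coexisting waves?
- **(Q2)** Can all four behaviours, with turning represented by an EP, be stable at once?

We show that there is no such limit and that the answer to (Q2) is yes.

Several ideas come from earlier work. The weak coupling of a balanced bistable layer to two slow fields follows [11]. Passing to a singular limit of the eigenvalue problem goes back to [12]. The coordinates that follow the layers are those of modulation theory [14]. The speed equation for an isolated pulse has the form of the camphor-boat model [13].

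The paper is organized as follows:

- **Section 2:** the model, its scaling and the main results.
- **Section 3:** linear analysis of the rest state and of a single front.
- **Section 4:** reduction to sharp-interface problems, with proofs in Appendices A and B.
- **Section 5:** solution of these problems in two ranges of domain size.
- **Section 6:** conclusions and limitations.

## 2. Model equations and main results

The model of [1] for active GTPase $u$, inactive GTPase $v$ and F-actin $F$ is

$$
\begin{aligned}
u_t&=(b+\gamma u^2)v-(1+sF+u^2)u+Du_{xx},\\
v_t&=-(b+\gamma u^2)v+(1+sF+u^2)u+v_{xx},\\
F_t&=\theta(p_0+p_1u-F)+D_FF_{xx},
\end{aligned}\tag{2.1}
$$

on a ring of length $L$. The spatial mean $M=\langle u+v\rangle$ is conserved. Throughout, $b,\gamma,p_0,p_1>0$ are fixed with $\gamma>9b$. The values $(0.067,\,3.557,\,0.8,\,3.8)$ used in [1] qualify.

For small $D>0$, define $\bar u>\Delta>0$ by

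$$
2\bar u^2=\frac{1+bD}{1+\gamma D}-\frac{3b}{\gamma},\qquad 2\Delta^2=\frac{1+bD}{1+\gamma D}-\frac{9b}{\gamma}.
$$

Put $u_\pm=\bar u\pm\Delta$ and $w_*=3(1+\gamma D)\bar u/\gamma$. When $s=0$ and $Du+v=w_*$, the reaction term for $u$ is the balanced cubic $-(1+\gamma D)(u-u_-)(u-\bar u)(u-u_+)$. The *Maxwell interval* is $(M_-,M_+)$, where $M_\pm=w_*+(1-D)u_\pm$.

Let

$$
\rho=2(1+\gamma D)\Delta^2,\qquad \kappa=\frac{3\rho}{4\gamma\bar u^2(1-D)},\qquad z_0=\frac{p_0+p_1u_-}{2\Delta p_1}.
$$

For $\varepsilon,d>0$ we choose

$$
s=\frac{\varepsilon\rho}{p_1\bar u},\qquad \theta=\frac{\varepsilon^3\rho\kappa}{D},\qquad D_F=\varepsilon\kappa d. \tag{2.2}
$$

Take $\varepsilon\sqrt{\rho/D}\,x$ and $\theta t$ as the new $x$ and $t$, and write

$$
u=u_-+2\Delta y,\quad Du+v=w_*+2\Delta(1-D)\kappa\varepsilon(w+z_0),\quad F=2\Delta p_1(z+z_0).
$$

Then (2.1) becomes exactly

$$
\begin{aligned}
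\tau y_t&=\varepsilon^2y_{xx}+h(y)+\varepsilon H(y,w,z),\\
(y+\kappa\varepsilon w)_t&=w_{xx},\\
z_t&=dz_{xx}+y-z.
\end{aligned}\tag{2.3}
$$

Here $\tau=\kappa\varepsilon^3/D$, $h(y)=y(1-y)(2y-1)$, and

$$
H=\alpha(y)(w+z_0)-\beta(y)(z+z_0),\qquad \alpha=\frac{3(b+\gamma u^2)}{4\gamma\bar u^2},\qquad \beta=\frac u{\bar u}.
$$

Since $\bar u^2-\Delta^2=3b/\gamma$, we have $\int_0^1\alpha\,dy=\int_0^1\beta\,dy=1$.

Set $H_0=H(0,0,0)$ and $\delta=\varepsilon(\kappa+\alpha(0))$. The conserved density $N=y+\kappa\varepsilon w-\varepsilon H_0$ has mean $m$, where

$$
M=M_-+(M_+-M_-)\,[\,m+\varepsilon(\kappa z_0+H_0)\,].
$$

Linearize about a steady or travelling solution $Q$ in its comoving frame, and restrict to perturbations of zero mass. We call $Q$ **stable** if the spectrum lies in $\operatorname{Re}\lambda<0$, except for an algebraically simple eigenvalue $0$ due to translation when $Q$ is nonconstant.

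By the principle of linearized stability for a curve of equilibria [15, §5.1], every solution with the same mass that starts $H^1$-close to a stable $Q$ converges exponentially to a translate of it. By the implicit function theorem, a stable solution persists and remains stable under small changes of all parameters. An even steady state persists as an even steady state.

An *$n$-pulse wave* is a TW of nonzero speed and least period $L/n$ that has, in each period, one plateau near $u_+$ and one near $u_-$. A *WP state* is a steady state with one plateau of each kind on the whole ring.

There is $D_0=D_0(b,\gamma)>0$ such that the following two theorems hold for each fixed $D\in(0,D_0)$.

**Theorem 2.1 (all four behaviours).** Let $n_*\ge1$ and $\bar w\in(\frac12,1)$. Choose, in this order, $d$ sufficiently small, $R_*$ sufficiently large and $\varepsilon$ sufficiently small. Take the parameters (2.2), the mass $m=\delta\bar w$ and the scaled ring length $R_*/\delta$. Then (2.1) has a stable uniform state, a stable WP state, and a stable $n$-pulse wave for every $n=1,\dots,n_*$.

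**Theorem 2.2 (every mass in the Maxwell interval).** Let $M\in(M_-,M_+)$. Choose, in this order, $\Lambda_0$ sufficiently large, $d$ sufficiently small, the integer $n_*$ sufficiently large and $\varepsilon$ sufficiently small. Take the parameters (2.2) and the scaled ring length $2n_*\Lambda_0$. Then (2.1) has a stable WP state and a stable $n$-pulse wave for every $n=n_*,\dots,2n_*$.

All these solutions have $u,v,F>0$, because $u_->0$ and $w_*>Du_+$. By persistence, each conclusion holds on an open set of the ten parameters of (2.1). The ordering $D_F\ll D<1$ used in [1] is respected.

## 3. Linear analysis of the rest state and of a single front

**Lemma 3.1.** For $m=\delta\bar w$ and small $\varepsilon$, there is a stable uniform state with $y=z=O(\varepsilon)$ and $w=\bar w+O(\varepsilon)$.

*Proof.* The equation $h+\varepsilon H=0$ with $z=y$ gives $y=\varepsilon H_0+\varepsilon\alpha(0)w+O(\varepsilon^2)$. The mass then determines $w$.

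Consider a perturbation $(q_1,q_2,q_3)e^{\lambda t+ikx}$ with $\operatorname{Re}\lambda\ge0$. Eliminating $q_3$ gives $q_1=\varepsilon\alpha q_2/B$, where

$$B=\tau\lambda+\varepsilon^2k^2+1+O(\varepsilon).$$

Hence $\operatorname{Re}(\kappa+\alpha/B)>0$. For $k\ne0$, the remaining equation $[\varepsilon\lambda(\kappa+\alpha/B)+k^2]q_2=0$ forces $q_2=0$. For $k=0$, the zero-mass condition $(\kappa+\alpha/B)q_2=0$ does the same. ∎

The layer profile $S(X)=1/(1+e^{-X})$ solves $S''+h(S)=0$, and $\int S'^2=1/6$. The operator $\mathcal L_0=\partial_X^2+h'(S)$ is nonpositive. It has an isolated simple eigenvalue $0$ with eigenfunction $S'$.

The next lemma determines $D_0$. Apart from ensuring $\Delta>0$, it is the only use of the smallness of $D$.

**Lemma 3.2.** For $0<D<D_0(b,\gamma)$, $\operatorname{Re}\lambda\ge0$ and $\lambda\neq0$, the system

$$
\lambda\phi=\phi''+h'(S)\phi+\alpha(S)\omega,\qquad \omega''=D\lambda(\phi/\kappa+\omega)\tag{3.1}
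$$

has no nonzero bounded solution on $\mathbb R$. The same holds with $S$ replaced by $0$ or $1$.

*Proof.* For $S=0$ or $1$, the dispersion relation is

$$(\lambda+1+k^2)(k^2+D\lambda)+D\lambda\alpha/\kappa=0.$$

For real $k\ne0$ this is a quadratic in $\lambda$ with positive coefficients. For $k=0$ its roots are $0$ and a negative number. This proves the last claim, and shows that bounded solutions of (3.1) decay exponentially.

The constants below are uniform as $D\to0$, since $\alpha$ and $\kappa$ have positive limits. The second equation gives $\|\omega\|_2\le\|\phi\|_2/\kappa$, and the first then gives $|\lambda|\le C$. With $\mathcal T=\lambda(\lambda-\mathcal L_0)^{-1}$, eliminating $\phi$ yields

$$
\|\omega'\|_2^2+D\lambda\|\omega\|_2^2+\frac D\kappa(\mathcal T\alpha\omega,\omega)_{L^2}=0.
$$

Let $\Pi f=6S'\int S'f$. Then $\mathcal T=\Pi+\lambda\mathcal R$, with $\mathcal R$ uniformly bounded on $L^\infty$. Put $\mathcal R_0=(\lambda+1-\partial^2)^{-1}$ and $\mathcal V=1+h'(S)=6S'$. The resolvent identity and $\mathcal V\Pi=(1-\partial^2)\Pi$ give

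$$
\mathcal T=\Pi+\lambda\mathcal R_0+\lambda\mathcal R_0(\mathcal V\mathcal R-\Pi).
$$

The last term is $O(|\lambda|)$ as a map from $L^\infty$ to $L^1$. For the first two terms,

$$
\begin{aligned}
(\Pi\alpha\omega,\omega)&=6|\omega(0)|^2+O\big(|\omega(0)|\,\|\omega'\|_2+\|\omega'\|_2^2\big),\\
(\mathcal R_0\alpha\omega,\omega)&=\frac1{1+\lambda}\int\alpha|\omega|^2+O\big(\|\omega\|_2\|\omega'\|_2\big).
\end{aligned}
$$

Let $I=\|\omega'\|_2^2+D|\lambda|\|\omega\|_2^2+D|\omega(0)|^2$. Using $\|\omega\|_\infty^2\le\|\omega\|_2\|\omega'\|_2$, we obtain

$$
\|\omega'\|_2^2+D\lambda\|\omega\|_2^2+\frac{6D}\kappa|\omega(0)|^2+\frac{D\lambda}{\kappa(1+\lambda)}\int\alpha|\omega|^2=O(\sqrt D)\,I.
$$

The four terms on the left lie in one closed quadrant, so their sum has modulus at least $I/C$. For small $D$ this forces $\omega=0$, and then $\phi=0$. ∎

## 4. Layered solutions and their sharp-interface limits

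In this section $d>0$ is fixed and $\varepsilon\to0$. We seek $\Lambda$-periodic solutions $Q=(Y,W,Z)(x-ct)$ of (2.3), with layers at

$$x_0=0,\qquad x_1=a,\qquad x_{j+2}=x_j+\Lambda.$$

Let $\chi$ equal $1$ on the intervals $(x_{2j},x_{2j+1})$ and $0$ elsewhere. The ring has length $n\Lambda$, with $n$ fixed. There are two regimes:

- **Dense:** $\Lambda$ is fixed, and $m$ tends to a limit in $(0,1)$, again denoted $m$.
- **Dilute:** $\Lambda=R/\delta$ and $m=\delta\bar w$, with $R$ and $\bar w$ fixed. Limit formulas then involve only the pulse $(0,a)$.

The Green function of $1+\lambda-c\partial_x-d\partial_x^2$ is

$$
G_\lambda(x)=\frac1\varsigma e^{-(cx+\varsigma|x|)/(2d)},\qquad \varsigma=\sqrt{c^2+4d(1+\lambda)}.\tag{4.1}
$$

Put $K_\lambda=G_\lambda*G_0$, so that $G_\lambda=G_0-\lambda K_\lambda$. For $\operatorname{Re}\lambda\ge0$ we have $|G_\lambda|\le G_0$ and $|K_\lambda|\le K_0$.

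The limiting F-actin profile is $Z^0=G_0*\chi$. The limiting equations for $(a,c,w_0)$, where $w_0=W(0)$, are

$$
\begin{array}{llll}
\text{dense:}& w_0=Z^0(0),& Z^0(0)-Z^0(a)=ac\,(1-a/\Lambda),& a=m\Lambda;\\[3pt]
\text{dilute:}& w_0=Z^0(0),& Z^0(0)-Z^0(a)=ac,& \bar w=w_0+\dfrac{ac}{e^{cR}-1}.
\end{array}\tag{4.2}
$$

For a WP state we impose $c=0$, omit the middle equation, and read the last fraction as $a/R$.

**Proposition 4.1 (existence).** Consider a root of (4.2) with $a>0$ and invertible Jacobian, either with $c>0$ or in the WP version. For small $\varepsilon$ there is a solution $Q$ of (2.3) with the prescribed mass, whose $(a,c,w_0)$ tends to that root, and for which $Y-\chi\to0$ away from the layers. In the WP version, $Q$ is steady and even about $a/2$.

In the dilute regime, $W$ converges as a function of $X=\delta x\in(0,R)$. The limit is the constant $w_0$ if $c=0$, and otherwise it is

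$$
W(X)=\bar w-C_0e^{-cX},\qquad C_0=\frac{ac}{1-e^{-cR}}.\tag{4.3}
$$

In the next two propositions, $\mu$ ranges over the $n$th roots of unity.

**Proposition 4.2 (stability, dense regime).** Consider unknowns $\sigma,J_\pm$ and $\xi_j$ with $\xi_{j+2}=\mu\xi_j$. Require $\sigma=0$ if $\mu\ne1$, and $\xi_0=\xi_1=0$ if $\mu=1$. Put $V_j=\lambda\xi_j+\sigma$ and

$$
\zeta_j=\sum_l(-1)^l\big[(\xi_j-\xi_l)G_0(x_j-x_l)+V_lK_\lambda(x_j-x_l)\big].\tag{4.4}
$$

Suppose that, for every $\mu$ and every $\lambda$ with $\operatorname{Re}\lambda\ge0$, the system

$$
\begin{aligned}
V_1&=J_--J_+,& \zeta_1-\zeta_0&=aJ_+-c(1-m)(\xi_1-\xi_0),\\
V_0&=\bar\mu J_--J_+,\quad& \mu\zeta_0-\zeta_1&=(\Lambda-a)J_-+cm(\mu\xi_0-\xi_1)
\end{aligned}\tag{4.5}
$$

has only the zero solution. Then $Q$ is stable for small $\varepsilon$.

In the dilute regime, define

$$
\mathcal D(\lambda)=a-2K_\lambda(0)+K_\lambda(a)+K_\lambda(-a).
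$$

Since $\partial_cZ^0(x)=K_0(x)-K_0(x-a)$, the middle equation of (4.2) locally determines $c=c(a)$ whenever $\mathcal D(0)\ne0$. Along this curve put $B_0(a)=Z^0(0)$ and $B_1(a)=Z^0(a)$. Then

$$B_0'-B_1'=c+ac'.\tag{4.6}$$

**Proposition 4.3 (stability, dilute regime).** Suppose that $\mathcal D(\lambda)\neq0$ for $\operatorname{Re}\lambda\ge0$. Consider a function $\Omega$ on $[0,R]$ and numbers $\hat a,\Xi,\sigma$. Require $\sigma=0$ if $\mu\ne1$, and require $\Xi=0$ and $\hat a+\int_0^R\Omega=0$ if $\mu=1$. Suppose that, for every $\mu$ and every $\tilde\lambda$ with $\operatorname{Re}\tilde\lambda\ge0$, the system

$$
\begin{gathered}
\tilde\lambda\Omega-c\Omega_X-\Omega_{XX}=\sigma W_X,\qquad \tilde\lambda\Xi+\sigma=c'\hat a,\\
\Omega(0)+\Xi W_X(0)=B_1'\hat a,\qquad \bar\mu\Omega(R)+\Xi W_X(R)=B_0'\hat a,\\
\tilde\lambda\hat a=(\Omega_X+c\Omega)(0)-\bar\mu(\Omega_X+c\Omega)(R)-acc'\hat a
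\end{gathered}\tag{4.7}
$$

has only the zero solution. Then $Q$ is stable for small $\varepsilon$.

## 5. Coexistence in the nonlinear regime

For $c>0$, formula (4.1) shows that, as $d\to0$,

$$
G_\lambda(x)\to c^{-1}e^{(1+\lambda)x/c}\quad(x\le0),\qquad G_\lambda(x)\to0\quad(x>0).
$$

The values $Z^0(x_j)$ and the sums in (4.4) converge locally uniformly in their parameters, together with their first derivatives. We call their limits the values "at $d=0$".

### 5.1. Large domains, $L\sim\varepsilon^{-2}$: proof of Theorem 2.1

Lemma 3.1 supplies the uniform state.

**Existence of the waves.** At $d=0$, with $T=a/c$, the middle equation of (4.2) gives

$$
B_0=1-e^{-T},\qquad B_1=0,\qquad c^2=\frac{1-e^{-T}}T,\qquad a^2=T(1-e^{-T}).
$$

Thus $a$ and $B_0$ increase with $T$, while $c$ decreases. Moreover,

$$2K_0(0)+K_0(a)+K_0(-a)=\frac{aT}{e^T-1}<a.$$

We may therefore fix $d>0$ so small that $B_0(a)=\bar w$ has a root near which

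$$
c>0,\qquad c'<0,\qquad B_0'>0,\qquad \mathcal D(\lambda)\ne0\ \text{ for }\operatorname{Re}\lambda\ge0.
$$

For large $R$, system (4.2) has a nondegenerate root that converges to this one as $R\to\infty$. Taking $R=R_*/n$ in Proposition 4.1 gives the $n$-pulse wave.

Only finitely many $\mu$ occur for $n\le n_*$. It is enough to show that, for each fixed $\mu$, system (4.7) has only the zero solution when $R$ is large.

**Nonzero eigenvalues.** Let $\tilde\lambda\ne0$ with $\operatorname{Re}\tilde\lambda\ge0$. We may take $\sigma=0$, after replacing $\Omega$ by $\Omega-\sigma W_X/\tilde\lambda$ and $\Xi$ by $\Xi+\sigma/\tilde\lambda$. Write $\tilde\lambda=\nu(\nu+c)$ with $\operatorname{Re}\nu\ge0$, and put

$$
E_0=e^{-cR},\qquad E_1=\bar\mu e^{-(\nu+c)R},\qquad E_2=\mu e^{-\nu R}.
$$

Then $\Omega=C_1e^{-(\nu+c)X}+\mu C_2e^{\nu(X-R)}$ and $\tilde\lambda\Xi=c'\hat a$. The other conditions read

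$$
\begin{gathered}
C_1+E_2C_2+cC_0\Xi=B_1'\hat a,\qquad E_1C_1+C_2+cC_0E_0\Xi=B_0'\hat a,\\
(\tilde\lambda+acc')\hat a+\nu(1-E_1)C_1+(\nu+c)(1-E_2)C_2=0.
\end{gathered}\tag{5.1}
$$

A nonzero solution has $\hat a\ne0$, because $|E_1E_2|<1$. Solve the first two equations for $C_1,C_2$ and substitute in the third. Using (4.6) and $C_0(1-E_0)=ac$, we get

$$
(1-E_1E_2)\nu^2\Big(1+\frac{a|c'|}{\nu+c}\Big)+(2\nu+c)(1-E_2)\Big[B_0'-E_1B_1'+\frac{cC_0|c'|(E_0-E_1)}{\tilde\lambda}\Big]=0.\tag{5.2}
$$

Suppose that (5.2) has such roots along a sequence $R\to\infty$. The condition $\operatorname{Re}\tilde\lambda\ge0$ implies

$$|\nu|^2\le\operatorname{Re}\nu\,(2\operatorname{Re}\nu+c).\tag{5.3}$$

After passing to a subsequence, there are two cases.

*Case 1: $\nu$ stays away from $0$.* Then $E_0,E_1,E_2\to0$, and (5.2) shows that $\nu$ is bounded. A limit point has positive real part and solves

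$$
\nu^3+(c+a|c'|+2B_0')\nu^2+3cB_0'\nu+c^2B_0'=0.
$$

The coefficients are positive, and the product of the middle two exceeds the last. The Routh–Hurwitz criterion gives a contradiction.

*Case 2: $\nu\to0$.* By (5.3) and $|1-E_2|\ge1-e^{-R\operatorname{Re}\nu}$, we have $\nu^2/(1-E_2)\to0$. Hence

$$
cC_0|c'|\,E_0\,\frac{1-\bar\mu e^{-\nu R}}{\tilde\lambda}=-B_0'+o(1).
$$

If $\mu=1$, the left side is $O(Re^{-cR})$, which is impossible. If $\mu\ne1$, then $\tilde\lambda=O(E_0)$, so $\nu R\to0$ and

$$\tilde\lambda/E_0=-cC_0|c'|(1-\bar\mu)/B_0'+o(1).$$

This has negative real part, again a contradiction.

**The eigenvalue zero.** Let $\tilde\lambda=0$. If $\mu\ne1$, then $c'\hat a=0$, so $\hat a=0$. Equations (5.1) with $\nu=0$ give $C_2=0$ and $(E_0-E_1)\Xi=0$, so the solution vanishes.

If $\mu=1$, then $\sigma=c'\hat a$, and $\Omega_X+c\Omega+\sigma W$ is constant. Integrate it over $(0,R)$, using (4.6), $\int\Omega=-\hat a$ and $\int W=R\bar w-a$. This shows that the constant is $\sigma\bar w$. Therefore $(e^{cX}\Omega)_X=\sigma C_0$, and

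$$B_0'\hat a=E_0(B_1'+c'C_0R)\hat a.$$

For large $R$ this forces $\hat a=0$, and then $\Omega=0$. By Proposition 4.3, all the waves are stable.

**The WP state.** Take $n=1$, $R=R_*$ and $c=0$. System (4.2) reduces to

$$\bar w=\tfrac12\big(1-e^{-a/\sqrt d}\big)+a/R_*.$$

This has a unique positive root. The root is simple and satisfies $a>(\bar w-\frac12)R_*$.

For $c=0$ we have $K_0\le1/(4\sqrt d)$, so $|\mathcal D(\lambda)-a|\le d^{-1/2}$. Thus $\mathcal D\ne0$ on $\operatorname{Re}\lambda\ge0$ when $R_*$ is large.

In (4.7) we now have $c'=\sigma=0$ and $B_0'=B_1'=G_0(a)>0$. Multiplying by $\bar\Omega$ and integrating gives

$$
\tilde\lambda\Big(\int|\Omega|^2+G_0(a)|\hat a|^2\Big)+\int|\Omega_X|^2=0.
$$

For $\operatorname{Re}\tilde\lambda\ge0$ it follows that $\Omega\equiv G_0(a)\hat a$. The mass condition then gives $\hat a=0$, so the WP state is stable. ∎

**Remark 5.1.** The one-pulse wave is localized on the stable rest state. Its width stays bounded as $R_*$ grows, and by (4.3) its slow tail relaxes to the rest value $\bar w$ like $e^{-cX}$. The ring can contain arbitrarily many of these decay lengths. It is therefore an EP in the long-ring sense of the computations in [1].

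### 5.2. Intermediate domains, $L\sim\varepsilon^{-1}$: proof of Theorem 2.2

The waves have periods $\Lambda=2n_*\Lambda_0/n\in[\Lambda_0,2\Lambda_0]$. All choices below are uniform in this interval and in $|\mu|=1$, so they do not depend on $n_*$.

**Existence of the waves.** At $d=0$, with $T=\Lambda/c$, the speed equation is

$$
\frac2{\coth(mT/2)+\coth((1-m)T/2)}=\frac{m(1-m)\Lambda^2}T.
$$

The left side increases with $T$ and the right side decreases. There is a unique root, it is simple, and $T\sim m(1-m)\Lambda^2$ as $\Lambda\to\infty$. It persists for small $d$, so Proposition 4.1 applies. Put

$$E_+=e^{-mT},\qquad E_-=e^{-(1-m)T},\qquad \eta=(E_++E_-)/c^2.$$

Below, $o(\cdot)$ refers to taking first $\Lambda_0$ large and then $d$ small. In particular, $\eta=o(1)$.

**The case $\mu=1$, and the WP state.** For $\mu=1$, system (4.5) gives $m(1-m)\Lambda\sigma=\zeta_0-\zeta_1$. By (4.4), it has only the zero solution if

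$$
\sum_{j=0,1}\sum_lK_0(x_j-x_l)<m(1-m)\Lambda.\tag{5.4}
$$

For the waves, $K_0(x)$ at $d=0$ equals $|x|e^{x/c}/c^2$ for $x\le0$ and vanishes otherwise. The left side is thus $O(\eta\Lambda)$, and (5.4) holds.

For the WP state, take $c=0$, $n=1$ and $\Lambda=2n_*\Lambda_0$. The root of (4.2) is explicit and nondegenerate. At fixed $d$, the left side of (5.4) stays bounded as $n_*\to\infty$. So the WP state is stable for large $n_*$.

**Sideband modes of the waves.** Let $\mu=e^{2i\vartheta}\ne1$. Introduce $U=(U_+,U_-)$ by

$$
\xi_1=\frac{U_-}{1-m}-\frac{e^{-i\vartheta}U_+}m,\qquad \xi_0=\frac{e^{-2i\vartheta}U_-}{1-m}-\frac{e^{-i\vartheta}U_+}m.
$$

Then $J_+=\lambda e^{-i\vartheta}U_+/m$ and $J_-=\lambda U_-/(1-m)$. With $\hat\lambda=\lambda T$, system (4.5) becomes

$$
\begin{pmatrix}\hat\lambda&-2i\sin\vartheta\\-2i\sin\vartheta&\hat\lambda\end{pmatrix}U
=\frac1c\begin{pmatrix}e^{i\vartheta}(\zeta_1-\zeta_0)\\ \mu\zeta_0-\zeta_1\end{pmatrix}=:\mathcal P(\hat\lambda,\vartheta)U.\tag{5.5}
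$$

The matrix $\mathcal P$ is analytic for $\operatorname{Re}\hat\lambda>-1$ and $|\operatorname{Im}\vartheta|<1$. It vanishes at $(0,0)$, where all the $\xi_j$ are equal. At $d=0$,

$$
\begin{aligned}
c\zeta_0&=E_+\big(e^{-m\hat\lambda}\xi_1-\xi_0\big)+O(e^{-T}|U|),\\
c\zeta_1&=E_-\big(\xi_1-\mu e^{-(1-m)\hat\lambda}\xi_0\big)+O(e^{-T}|U|).
\end{aligned}\tag{5.6}
$$

Let $\mathcal P_1=O(\eta)$ be the matrix formed from the leading terms. Since $|G_\lambda|\le G_0$, the roots of (5.5) with $\operatorname{Re}\hat\lambda\ge0$ lie in a bounded set independent of small $d$. On a neighbourhood of that set, $\mathcal P=\mathcal P_1+o(\eta)$.

Take $|\vartheta|\le\pi/2$. Cauchy's estimates give $|\mathcal P|\le C\eta(|\hat\lambda|+|\vartheta|)$. Every root with $\operatorname{Re}\hat\lambda\ge0$ therefore satisfies

$$\varpi:=\hat\lambda/\sin\vartheta=\pm2i+O(\eta).$$

After division by $\sin\vartheta$, equation (5.5) is analytic in $(\varpi,\vartheta)$, including at $\vartheta=0$. It is an $O(\eta)$ perturbation of a problem with simple roots $\pm2i$ and orthonormal eigenvectors $\mathbf e_\pm=(1,\pm1)/\sqrt2$. Hence there is exactly one root near each of $\pm2i$, and, in $C^1$ with respect to $\vartheta$,

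$$
\varpi_\pm=\pm2i+\frac{\mathbf e_\pm^{\mathsf T}\mathcal P_1(\pm2i\sin\vartheta,\vartheta)\,\mathbf e_\pm}{\sin\vartheta}+o(\eta).
$$

Complex conjugation shows that the real parts of $\varpi_\pm$ and of the fraction are odd in $\vartheta$. The real part of the remainder is therefore $o(\eta)|\sin\vartheta|$.

The change $(\vartheta,U_+)\mapsto(\vartheta+\pi,-U_+)$ exchanges the two branches, so it suffices to treat the plus branch for all real $\vartheta$. For $U=(1,1)$, the components of the right side of (5.5) sum to $(e^{i\vartheta}-1)(e^{i\vartheta}\zeta_0+\zeta_1)/c$. Substituting (5.6) with $\hat\lambda=2i\sin\vartheta$ yields

$$
\operatorname{Re}\hat\lambda=-\frac2{c^2}\big[E_+\Theta_m(\vartheta)+E_-\Theta_{1-m}(\vartheta)\big]+o(\eta)\sin^2\vartheta,
$$

where

$$
\Theta_m(\vartheta)=\sin\frac\vartheta2\,\cos\Big(\frac\vartheta2-m\sin\vartheta\Big)\Big[\frac{\sin(\vartheta-m\sin\vartheta)}{1-m}+\frac{\sin(m\sin\vartheta)}m\Big].
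$$

The function $\Theta_m$ is even and $2\pi$-periodic, and each factor is positive on $(0,\pi)$. It is asymptotic to $\vartheta^2$ at $0$, and to $(1+2m)(\pi-\vartheta)^2/(1-m)$ at $\pi$. Thus $\Theta_m\ge C^{-1}\sin^2\vartheta$, and likewise for $\Theta_{1-m}$.

It follows that $\operatorname{Re}\hat\lambda<0$ for every $\mu\ne1$. Proposition 4.2 completes the proof. ∎

## 6. Conclusions

The bistability observed in [1] can be proved for the model (2.1), and the number of coexisting waves is unbounded. Rest, polarization, turning and ruffling can all be attractors for one set of parameters. The mechanism does not require proximity to a codimension-2 instability.

To move a mesa, GTPase must be carried across its whole width, while the push from lagging F-actin is bounded. Wide mesas therefore stay pinned and narrow pulses travel. In Theorem 2.1, the same mass can be stored either in a wide mesa over a depleted background or in narrow pulses over a fuller one. This is what allows EPs and WP states to coexist.

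The results are asymptotic. They require small $D$, weak and slow feedback, and long rings, and the thresholds are not explicit. They do not certify the particular diagrams computed in [1] at $D=0.1$, $\theta=0.6$ and $M=2$.

## Appendix A. Construction of the layered solutions

Norms are supremum norms unless marked otherwise. Let $\operatorname{dist}(x)=\min_j|x-x_j|$ and $\mathcal E=e^{-\operatorname{dist}/(2\varepsilon)}$. Let $\varrho_j$ be translates to $x_j$ of a fixed even cutoff that equals $1$ near $0$ and reaches less than a third of the way across each plateau. Put

$$
Y_0=\chi+\sum_j\varrho_j\big[S\big((-1)^j(x-x_j)/\varepsilon\big)-\chi\big].
$$

**Lemma A.1.** Let $A_\varepsilon=\varepsilon^2\partial^2+\tau c\,\partial+h'(Y_0)+o(1)$, where $c$ is bounded and $o(1)$ is a complex function tending uniformly to zero. Let $\pi_j$ be supported in $\operatorname{supp}\varrho_j$ and differ from $S'((x-x_j)/\varepsilon)$ by a uniform $o(1)$. Every bounded solution $(r,\nu_j)$ of

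$$A_\varepsilon r+g=\sum_j\nu_j\pi_j,\qquad r(x_j)=0,$$

satisfies $\|r\|+\varepsilon\|r'\|+\sup_j|\nu_j|\le C\|g\|$ for small $\varepsilon$. For periodic data there is a unique periodic solution.

Suppose also that $g=g_0(Y_0,x)+o(1)$. Here $g_0$ is a polynomial of fixed degree in its first argument, with bounded coefficients whose Lipschitz constants are $o(1/\varepsilon)$. Then

$$\nu_j=6\int_0^1g_0(y,x_j)\,dy+o(1),$$

and $r-g_0(\chi,x)\to0$ at points where $\operatorname{dist}/\varepsilon\to\infty$.

*Proof.* Suppose that $\|r\|+\sup|\nu_j|=1$ and $g\to0$, and rescale by $\varepsilon$. Near a layer, a limit satisfies $\mathcal L_0r=\nu S'$, up to reflection. Pairing with $S'$ gives $\nu=0$, and then $r(0)=0$ gives $r=0$. At points with $\operatorname{dist}/\varepsilon\to\infty$, a limit is a bounded solution of $r''=r$, and so vanishes. This contradiction bounds $r$ and $\nu_j$, and the equation then bounds $\varepsilon r'$.

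The periodic problem has Fredholm index zero, so it is uniquely solvable. The same two rescalings with $g$ retained give the last assertions. ∎

**Proof of Proposition 4.1.** Let $(a,c,w_0)$ range over a small closed ball about the root. Let $(W,Z)$ range over the periodic functions with Lipschitz norms at most $C_*$ and $\|Z\|_{L^1(0,\Lambda)}\le C_{**}$. We define a continuous map of this compact convex set into itself.

By Lemma A.1 and the contraction principle, the equation

$$
\varepsilon^2Y''+\tau cY'+h(Y)+\varepsilon H(Y,W,Z)=\varepsilon\sum_j\nu_j\varrho_jS'((x-x_j)/\varepsilon)
$$

has a solution $Y=Y_0+\varepsilon r$ with $r(x_j)=0$ and $r=O(1)$, depending continuously on the data. Indeed, the residual of $Y_0$ without the $H$ term is $O(\varepsilon^2)$, and the nonlinearity in $r$ has Lipschitz constant $O(\varepsilon)$. The lemma also gives $\nu_j=6(W-Z)(x_j)+o(1)$.

On each plateau,

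$$(1-\varepsilon^2\partial^2)(Y-\chi)=\varepsilon H(\chi,W,Z)+O(\varepsilon^2+\mathcal E).$$

Since $W$ and $Z$ are Lipschitz, the Green function of this operator gives

$$
Y=\chi+\varepsilon H(\chi,W,Z)+O(\varepsilon^2+\mathcal E).\tag{A.1}
$$

Put $\tilde Y=Y-\varepsilon H_0-\varepsilon\alpha(0)W$. By (A.1) and the $L^1$ bound on $Z$, we have $\|\tilde Y-\chi\|_{L^1(0,\Lambda)}\to0$ in both regimes.

Define $\hat Z=G_0*Y$. Let $\hat W$ be the unique periodic solution of

$$
\hat W'=-c(\hat N-\langle\hat N\rangle),\qquad \hat N=\tilde Y+\delta\hat W,\qquad \hat W(0)=w_0.
$$

For $c=0$ this is $\hat W=w_0$. In the dense regime, $\hat W=w_0-c\int_0^x(\chi-a/\Lambda)+o(1)$. In the dilute regime with $c>0$,

$$
\hat W(x)=\frac{\langle\hat N\rangle}\delta-\frac c{1-e^{-cR}}\int_{x-\Lambda}^xe^{-c\delta(x-x')}\tilde Y(x')\,dx'.
$$

For small $\varepsilon$, the Lipschitz norms of $\hat W$ and $\hat Z$ are thus bounded independently of $C_*$ and $C_{**}$. Also, $\|\hat Z\|_{L^1}\le\|Y\|_{L^1}\le C(C_*)$. This fixes first $C_*$ and then $C_{**}$.

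Form the two residuals

$$\tfrac16\nu_j-(W-Z)(x_j)+(\hat W-\hat Z)(x_j),\qquad j=0,1,$$

and the mass residual $\Lambda(\langle\hat N\rangle-m)$. The resulting vector $\Phi_\varepsilon$ converges uniformly to a function $\Phi(a,c,w_0)$. The equations $\Phi=0$ are (4.2), up to an invertible linear combination.

Update $(a,c,w_0)$ by subtracting $(\Phi')^{-1}\Phi_\varepsilon$, with $\Phi'$ evaluated at the root, and replace $(W,Z)$ by $(\hat W,\hat Z)$. This map preserves the set, so Schauder's theorem gives a fixed point. At that point $\nu_j=0$, $N=\hat N$ and $\langle N\rangle=m$, so we have a solution of (2.3). The ball can be arbitrarily small, and the formula for $\hat W$ gives (4.3).

For the WP state, set $c=0$, centre the pulse at the origin and use even functions. Then $\nu_0=\nu_1$, and the same argument applies. ∎

We record some further bounds. Let $A=\varepsilon^2\partial^2+\tau c\,\partial+h'(Y)+\varepsilon H_y$. Differentiating the first equation gives

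$$AY'=-\varepsilon(\alpha W'-\beta Z').$$

The maximum principle on the plateaus, together with (A.1), yields

$$
|Y'|+\varepsilon|Y''|\le C(\varepsilon+\mathcal E/\varepsilon),\qquad |N-\chi|\le C(\varepsilon+\mathcal E).\tag{A.2}
$$

Moreover, $W'=-c(N-m)$, and $Z$ is bounded in $C^2$.

## Appendix B. Derivation of the limiting eigenvalue problems

We prove Propositions 4.2 and 4.3 together. Suppose that $Q$ fails to be stable along a sequence $\varepsilon\to0$. We pass to subsequences freely.

The linearization $\mathcal A$ has compact resolvent and commutes with translation by $\Lambda$. Hence there are $q=(q_1,q_2,q_3)\notin\mathbb CQ'$, numbers $\lambda,\sigma$ and a fixed $n$th root of unity $\mu$ such that

$$
(\lambda-\mathcal A)q=\sigma Q',\qquad q(x+\Lambda)=\mu q(x),\qquad \operatorname{Re}\lambda\ge0.
$$

If $\mu\ne1$, then $\sigma=0$. If $\mu=1$, then $q$ has zero mass on each period, and we may add multiples of $Q'$ to it. This formulation includes a nonsimple eigenvalue at zero.

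**Step 1: $\tau\lambda\to0$.** For $\lambda\ne0$ we may take $\sigma=0$. In the original variables, the reaction Jacobian is bounded, the speed is $O(\varepsilon^2)$, and all diffusivities are at least $\varepsilon/C$. The $L^2$ energy identity therefore bounds the eigenvalue $\theta\lambda=\rho\tau\lambda$.

Suppose that $\tau\lambda$ has a nonzero limit. Normalize $\max(\|q_1\|,\varepsilon\|q_2\|)=1$, so that $\|q_3\|\le C$. Rescale by $\varepsilon$ about a point where the maximum is attained. Then $(q_1,\varepsilon q_2)$ converges to a nonzero bounded solution of (3.1), up to translation and reflection, or of one of its constant-coefficient versions. This contradicts Lemma 3.2.

So with $k=\sqrt{\varepsilon|\lambda|}$ we have $\varepsilon k\to0$.

**Step 2: coordinates that follow the layers.** Set $\xi_j=-q_1(x_j)/Y'(x_j)$. If $\mu=1$, arrange that $\xi_0=0$. Interpolate between the $\xi_j$ by rescaled copies of one smooth monotone step, so that $\xi(x)$ is constant on the outer thirds of each plateau. Then $\|\xi''\|\le C\|\xi'\|$. Define

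$$
(r,\omega,\psi)=q+\xi Q',\qquad V=\lambda\xi+\sigma,\qquad \varphi=r+\kappa\varepsilon\omega.
$$

Then $r(x_j)=0$ and $\|V\|=\max_j|V_j|$, where $V_j=V(x_j)$. The equations for $q$ and $Q'$, together with (A.2), give

$$
(\tau\lambda-A)r=\varepsilon(\alpha\omega-\beta\psi)+\tau VY'+O(\varepsilon^2\|\xi'\|),\tag{B.1}
$$

$$
J'=\lambda(\varphi+\xi'N),\qquad J:=\omega'+c\varphi-\xi'W'+VN,\tag{B.2}
$$

$$
(1+\lambda-c\partial-d\partial^2)\psi=r+(V-c\xi')Z'-d(2\xi'Z''+\xi''Z').\tag{B.3}
$$

For $\mu=1$, the mass condition becomes

$$\int_0^\Lambda(\varphi+\xi'N)\,dx=0.\tag{B.4}$$

**Step 3: uniform bounds.** Apply Lemma A.1 to (B.1) with $\pi_j=(-1)^j\varepsilon\varrho_jY'$. The part of $\tau VY'$ outside the cutoffs is $O(\tau\varepsilon\|V\|)$ and can be absorbed. We get

$$
\|r\|+\tau\|V\|/\varepsilon\le C\varepsilon\big(\|\omega\|+\|\psi\|+\|\xi'\|\big).
$$

The sum in parentheses is nonzero, since $q\notin\mathbb CQ'$. Normalize so that

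$$\|\omega\|+\|\psi\|+\|\xi'\|=1.\tag{B.5}$$

Then $r$ and $\varphi$ are $O(\varepsilon)$.

Let $P$ be a plateau, on which $\chi=\chi_P\in\{0,1\}$. Put $\ell=(k+1/|P|)^{-1}$ and $J_P=J-\chi_PV$. Since $V'=\lambda\xi'$,

$$
J_P=\omega'+c\varphi-\xi'W'+V(N-\chi_P),\qquad J_P'=\lambda\big(\varphi+\xi'(N-\chi_P)\big)=O(k^2).\tag{B.6}
$$

In both regimes $\varepsilon\le C/|P|$, and $|W'|\le C/|P|$ on the support of $\xi'$. Averaging $J_P$ over subintervals of length $\ell$ gives

$$|J_P|\le C/\ell+C\varepsilon\|V\|(1+1/\ell)\quad\text{on }P.$$

At each layer, $V_j$ is the difference of the two adjacent values of $J_P$. Since $1/\ell\le C(1+k)$ and $\varepsilon(1+k)\to0$, it follows that

$$
\|V\|\le C(1+k),\qquad |J_P|\le C/\ell,\qquad |\omega'|\le C/\ell+C(1+k)\mathcal E\quad\text{on }P.\tag{B.7}
$$

Equation (B.3) and the definition of $\xi$ give

$$
\|\psi\|\le\frac{C(\varepsilon+\|V\|+\|\xi'\|)}{|1+\lambda|},\qquad \|\psi'\|\le C(1+k),\qquad |\lambda\xi'|\le\frac{C\|V\|}{|P|}\quad\text{on }P.\tag{B.8}
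$$

Thus $\omega$ and $\psi$ have Lipschitz constants $o(1/\varepsilon)$, and $\tau VY'/\varepsilon\to0$ uniformly. The second part of Lemma A.1, applied to $r/\varepsilon$ with $\nu_j=0$, yields

$$\omega(x_j)-\psi(x_j)\to0.\tag{B.9}$$

At points where $\operatorname{dist}/\varepsilon\to\infty$, it also yields

$$\varphi/\varepsilon=(\kappa+\alpha(\chi))\omega-\beta(\chi)\psi+o(1).\tag{B.10}$$

**Step 4: $\lambda$ is bounded.** We first show that the following is impossible:

$$
\|\psi\|+\|\xi'\|\to0\quad\text{and}\quad\varepsilon\ell\to0\text{ on every plateau.}\tag{B.11}
$$

If it holds, then $\|\omega\|\to1$. Rescale by $\ell$ about a maximum point of $|\omega|$, within its plateau $P$. Since $\ell/\varepsilon\to\infty$, equations (B.6), (B.7) and (B.10) give a nonzero bounded limit satisfying

$$\omega''=\Gamma\omega,\qquad \Gamma=\lim\ell^2\varepsilon\lambda(\kappa+\alpha(\chi_P)),\qquad \operatorname{Re}\Gamma\ge0.$$

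The term $(1+k)\mathcal E$ in (B.7) has integral $o(1)$, so convergence holds up to any finite endpoint. By (B.9), the limit vanishes there. If the limiting interval is unbounded, then $k\ell\to1$, so $\Gamma\ne0$ and $\omega$ decays exponentially. In every case $\int|\omega'|^2+\Gamma\int|\omega|^2=0$, which forces $\omega=0$. This rules out (B.11).

If $|\lambda|\to\infty$, then (B.7), (B.8) and $\varepsilon\ell\le\sqrt{\varepsilon/|\lambda|}$ imply (B.11). Hence $\lambda$ is bounded, $k\to0$ and $\|V\|\le C$.

**Step 5: the values at the layers.** Pass to the limit in (B.3) on bounded intervals. In the dilute regime, first subtract $\xi_0$ from $\xi$ and add $\lambda\xi_0$ to $\sigma$, for this calculation only. The limit satisfies

$$
(1+\lambda-c\partial-d\partial^2)\big(\psi-\xi (Z^0)'\big)=\sigma (Z^0)'-\xi\chi'.
$$

We have $(Z^0)'=\sum_l(-1)^lG_0(\cdot-x_l)$ and $G_\lambda=G_0-\lambda K_\lambda$. Uniqueness of bounded solutions and (B.9) therefore show that $\omega(x_j)$ and $\psi(x_j)$ both tend to the value $\zeta_j$ in (4.4).

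**Step 6: the dense regime.** The $\xi_j$ are bounded, by (B.5) and either $\mu\ne1$ or $\xi_0=0$. By (B.6), $J_P$ tends to a constant $J_+$ on $(0,a)$ and to a constant $J_-$ on $(a,\Lambda)$. The differences of these constants at the layers give the left column of (4.5).

In the limit, $\omega'=J_\pm-c(\chi-m)\xi'$. Integrating over the two plateaus gives the right column. If $\mu=1$, then (B.4) gives $\xi_1=\xi_0=0$ in the limit.

By hypothesis the limiting solution is zero. Thus $\xi'$ and $V$ tend to zero, and so does $\psi$ by (B.8). This is (B.11), a contradiction. Proposition 4.2 follows.

**Step 7: the dilute regime, near the pulse.** On the low plateaus, $J=O(k+\varepsilon)$ by (B.7). Hence $V_0$ and $V_1$ have a common limit $\hat c=-J_+$. Let $\hat a=\lim(\xi_1-\xi_0)$. Step 5 and integration across the pulse give

$$
\begin{gathered}
\zeta_0=G_0(-a)\hat a+[K_\lambda(0)-K_\lambda(-a)]\hat c,\qquad
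\zeta_1=G_0(a)\hat a+[K_\lambda(a)-K_\lambda(0)]\hat c,\\
\zeta_0-\zeta_1=a\hat c+c\hat a.
\end{gathered}\tag{B.12}
$$

Therefore $\mathcal D(\lambda)\hat c+[c+G_0(a)-G_0(-a)]\hat a=0$. Integrating (B.2) gives

$$J(a)-J(0)=\lambda\big(\xi_1-\xi_0+O(\varepsilon)\big).\tag{B.13}$$

Suppose that $|\lambda|/\varepsilon\to\infty$. Then $(k+\varepsilon)/|\lambda|\to0$, so (B.13) gives $\hat a=0$. Since $\mathcal D\ne0$, also $\hat c=0$. Now $V\to0$, and $\xi'\to0$ on the pulse. By (B.8), $\xi'\to0$ on the low plateaus as well, and $\psi\to0$. Finally $\varepsilon\ell\le\sqrt{\varepsilon/|\lambda|}\to0$, so (B.11) holds, which is impossible.

Hence $\lambda/\delta$ has a finite limit $\tilde\lambda$. At $\lambda=0$, equations (B.12) are the linearizations in $(a,c)$ of $Z^0(0)$, of $Z^0(a)$ and of the speed equation. So

$$\hat c=c'\hat a,\qquad \zeta_j=B_j'\hat a.$$

**Step 8: the dilute regime, far from the pulse.** Use $X=\delta x$ on the low plateau. By (B.6) and (B.7), $\omega$ and $J/\delta$ converge uniformly up to its endpoints. Call the second limit $\mathcal J$. Likewise $\delta\xi\to\tilde\xi$, with $\tilde\xi(0)=:\Xi$ and $\tilde\xi(R)=\mu\Xi$. If $\mu=1$, then $\tilde\xi=0$.

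For $0<X<R$, the functions $Z,Z',Z''$ tend to zero, and hence so does $\psi$ by (B.3). Equations (A.1) and (B.10) then give $N/\delta\to W$ and $\varphi/\delta\to\omega$. Thus (B.2) becomes

$$
\mathcal J=\omega_X+c\omega-\tilde\xi_XW_X+VW,\qquad \mathcal J_X=\tilde\lambda(\omega+\tilde\xi_XW),\qquad V=\tilde\lambda\tilde\xi+\sigma.
$$

Put $\Omega=\omega-\tilde\xi W_X$. Since $W_{XX}=-cW_X$, we have $\mathcal J=\Omega_X+c\Omega+VW$. The three lines of (4.7) now follow:

- The first comes from the equation for $\mathcal J_X$ and from $V(0)=\hat c$.
- The second comes from $\omega(0)=\zeta_1$ and $\omega(R)=\mu\zeta_0$.
- The third comes from (B.13) and $W(0)-W(R)=-ac$.

For $\mu=1$, condition (B.4) becomes $\hat a+\int\Omega=0$.

By hypothesis, the limiting solution is zero. Then $\xi'$, $V$ and $\psi$ tend uniformly to zero, and so does $\omega$ on the low plateaus. On the pulse, $\omega\to0$ because $J_+=\zeta_0=\hat a=0$. This contradicts (B.5) and proves Proposition 4.3. ∎
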